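# The multifractal spectrum of a sum of random pulses on an arbitrary analytic set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saës and Seuret define the multifractal spectrum of a sum of random pulses on a Borel set $A$, and compute it for $A=[0,1]$. We compute it for every analytic set $A\subset[0,1]^d$, for Hölder exponents and for $p$-exponents. The answer is a deterministic dimension profile of $A$, and we determine which profiles occur. In general the spectrum is neither affine nor concave, and the Hausdorff and packing dimensions of $A$ do not determine it. The proof also gives an exact formula for the Hausdorff dimension of the intersection of a random covering set with an arbitrary analytic set.

## 1. Introduction

### 1.1 The model

Let $I=[0,1]^d$. We use the supremum norm, and $B(x,r)$ is a closed ball. Let $\{(B_n,X_n)\}$ be a Poisson process on $(0,\infty)\times I$ with Lebesgue intensity, ordered so that $B_1<B_2<\cdots$. The $X_n$ are independent and uniform, and $B_n\sim n$ almost surely. Fix $\eta\in(0,1)$ and $\alpha\in\mathbb R$, and put
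$$\rho_n=B_n^{-1/d},\qquad r_n=\rho_n^{1/\eta},\qquad F(x)=\sum_{n\ge1}a_n\,\psi\Big(\frac{x-X_n}{r_n}\Big).$$
The $a_n$ are any real random variables such that $|a_n|=\rho_n^{\alpha+o(1)}$ almost surely.

Fix $p\in[1,\infty]$ and set
$$q=d/p,\qquad \lambda=\alpha+q/\eta,\qquad \beta=\lambda-q .$$
We assume that $\beta>0$, and that $\psi$ is nonzero, supported in $B(0,1)$ and of Hölder class $C^\beta$. For integer $\beta$, this means that the derivatives of order $\beta-1$ are Lipschitz.

The *$p$-exponent* $h_F^p(x)$ is the supremum of those $h$ for which there is a polynomial $P$ of degree $<h$ (with $P=0$ if $h\le0$) such that
$$r^{-q}\|F-P\|_{L^p(B(x,r))}=O(r^h)\qquad(r\to0).$$
For $p=\infty$ this is the pointwise Hölder exponent, and then $\lambda=\beta=\alpha$. The *spectrum of $F$ on $A$* is
$$D_F^A(H)=\dim_{\rm H}E_A(H),\qquad E_A(H)=\{x\in A:h^p_F(x)=H\},$$
with $\dim_{\rm H}\emptyset=-\infty$.

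### 1.2 Previous results

Saës and Seuret [SS] take $d=1$, $p=\infty$, $0<\alpha<1$, $\psi$ Lipschitz, and $a_n=C_n^{-\alpha}$ for an independent Poisson process $(C_n)$. Their main theorem is that, almost surely,
$$D_F^{[0,1]}(H)=H/\alpha\quad\text{for }H\in[\alpha\eta,\alpha],$$
and that no other exponent occurs. This parallels Jaffard's theorem on lacunary wavelet series [J]. Saës [S] later obtained $D_F^{[0,1]}(H)=(H+q)/\lambda$ on $[\alpha\eta,\beta]$ for $d=1$, $\alpha<0$ and $1<p<\infty$. (That result is stated for Lipschitz pulses, so when $\beta>1$ we ask more of $\psi$.) Both results concern $A=[0,1]$.

For general $A$, the closest results concern the random covering sets
$$\mathcal E_t=\limsup_n B\big(X_n,n^{-1/(dt)}\big),\qquad 0<t<1.$$
Put $\gamma=d(1-t)$ and let $A$ be analytic. Building on Khoshnevisan, Peres and Xiao [KPX], Li, Shieh and Xiao [LSX] and Järvenpää et al. [JJ+] proved the following. Almost surely $A\cap\mathcal E_t$ is empty if $\gamma>\dim_{\rm P}A$. If $\gamma<\dim_{\rm P}A$, it is nonempty and
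$$\dim_{\rm H}A-\gamma\ \le\ \dim_{\rm H}(A\cap\mathcal E_t)\ \le\ \dim_{\rm P}A-\gamma. \tag{1}$$
This determines the dimension when $\dim_{\rm H}A=\dim_{\rm P}A$. See [BD] and [HSSZ] for Ahlfors regular sets and arithmetic sequences of centres. Zhang [Z] found an exact formula for limsup random fractals on spherically symmetric trees, which correspond to the homogeneous sets of Section 7. I know of no earlier exact formula for arbitrary compact or analytic $A$.

### 1.3 New results

For $s\ge0$, let $\mathcal H^s_r(E)$ be the infimum of $\sum\delta_i^s$ over covers of $E$ by balls of radii $0<\delta_i\le r$.

**Definition.** Let $s,\gamma\ge0$. A set is *$(s,\gamma)$-small* if it is a countable union of sets $E$, each of which satisfies
$$\mathcal H^s_r(E)=O(r^{-\gamma'})\quad(r\to0)\qquad\text{for some }\gamma'=\gamma'(E)<\gamma .$$
The *profile* of $A$ is
$$\Delta_A(\gamma)=\sup\{s\ge0: A\text{ is not }(s,\gamma)\text{-small}\},\qquad\sup\emptyset=-\infty .$$

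**Theorem 1.** *Let $A\subset I$ be analytic. Almost surely, $h_F^p(I)\subset[\alpha\eta,\beta]$ and, simultaneously for all $H\in[\alpha\eta,\beta]$,*
$$D_F^A(H)=\Delta_A\Big(\frac{d(\beta-H)}{\lambda}\Big).$$
*Moreover, $\dim_{\rm P}E_A(H)=\dim_{\rm P}A$ whenever $E_A(H)\neq\emptyset$.*

In the setting of [SS], the formula reads $D_F^A(H)=\Delta_A(1-H/\alpha)$. No value of $H$ is excluded, so the formula also decides whether the level set at the critical exponent is empty.

The geometric result behind Theorem 1 concerns the approximation exponent
$$\tau(x)=\inf\{t>0:\ |x-X_n|\le\rho_n^{1/t}\text{ for infinitely many }n\}.$$

**Theorem 2.** *Let $A\subset I$ be analytic. Almost surely, for all $t\in[0,1]$,*
$$\dim_{\rm H}(A\cap\{\tau=t\})=\dim_{\rm H}(A\cap\{\tau\le t\})=\Delta_A(d(1-t)).$$
*In particular, $\dim_{\rm H}(A\cap\mathcal E_t)=\Delta_A(d(1-t))$ for all $t\in(0,1)$ with $d(1-t)\ne\dim_{\rm P}A$.*

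This replaces the bounds (1) by an equality. The profile has the following elementary properties.

* Smallness is preserved by subsets, countable unions, homotheties, and by increasing $s$ or $\gamma$. In particular, $\Delta_{\bigcup A_i}=\sup_i\Delta_{A_i}$ for countable unions.
* The $(s,0)$-small sets are the $\mathcal H^s$-null sets. Hence $\Delta_A(0)=\dim_{\rm H}A$.
* The $(0,\gamma)$-small sets are the countable unions of sets of upper box dimension $<\gamma$. Hence $\Delta_A(\gamma)\ge0$ for $\gamma<\dim_{\rm P}A$, and $\Delta_A(\gamma)=-\infty$ for $\gamma>\dim_{\rm P}A$.
* Since $\mathcal H_r^{s+\delta}\le r^\delta\mathcal H_r^s$, an $(s,\gamma)$-small set is $(s+\delta,\gamma-\delta)$-small for $0\le\delta\le\gamma$. Hence $\max(\Delta_A,0)$ is nonincreasing and 1-Lipschitz, and it vanishes at $\dim_{\rm P}A$.

If $\dim_{\rm H}A=\dim_{\rm P}A=a$, these properties force $\Delta_A(\gamma)=a-\gamma$ for $\gamma<a$. Taking $A=I$ gives
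$$D_F^I(H)=d(H+q)/\lambda\qquad(\alpha\eta\le H\le\beta).$$
This special case contains the theorem of [SS] and the extensions to $d>1$ and $\alpha>1$ proposed there. For general sets, every shape allowed by the last property occurs.

**Theorem 3.** *Let $0\le\bar\gamma\le d$, and let $f:[0,\bar\gamma]\to[0,\infty)$ be nonincreasing and 1-Lipschitz with $f(\bar\gamma)=0$. There is a compact $A\subset I$ with $\dim_{\rm P}A=\bar\gamma$ and $\Delta_A=f$ on $[0,\bar\gamma]$.*

The two main steps are a Frostman lemma for the profile (Section 3) and a construction of measures on all the level sets of $\tau$ at once (Section 5).

Several ingredients are borrowed. The use of isolated pulses comes from [SS]. Section 3 adapts the net measure and capacitability arguments of Besicovitch, Davies and Choquet, and the proof of Frostman's lemma by flows on trees (see [BP]). The random densities in Section 5 are in the spirit of Kahane's martingales for random coverings.

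We use Mecke's formula [LP, Theorem 4.1]: for our Poisson process $\Pi$ and measurable $\varphi\ge0$,
$$\mathbb E\sum_{z\in\Pi}\varphi(z,\Pi)=\int\mathbb E\,\varphi(z,\Pi\cup\{z\})\,dz .$$

## 2. Pointwise regularity

Fix $1<u<v<1/\eta$. Call $n$, or the point $(B_n,X_n)$, *isolated* if there is no $m\neq n$ with $\rho_m\ge\rho_n^u$ and $|X_m-X_n|\le\rho_n^v$. If a fixed point $(\rho^{-d},y)$ is added to the process, then
$$\mathbb P(\text{it is not isolated})\le 2^d\rho^{d(v-u)}. \tag{2}$$
Define $\tau^*$ in the same way as $\tau$, using only isolated $n$. Clearly $\tau\le\tau^*$.

**Lemma 4.** *Almost surely, $\tau^*\le1$ everywhere on $I$.*

*Proof.* For a dyadic cube of side $2^{-j}$, consider the event that the concentric cube of half the side contains an isolated $X_n$ with $2^{-j-1}\le\rho_n\le2^{-j}$. Without the isolation requirement, the number of such points is Poisson with mean $1-2^{-d}\ge1/2$. By (2) and Mecke's formula, the event has probability at least $1-e^{-1/2}-o(1)$, which exceeds $1/3$ for large $j$.

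Since $v>1$, for large $j$ the event depends only on the points above the interior of the cube. So the events of level $j$ are independent. The probability that some dyadic cube of level $j-\lfloor\sqrt j\rfloor$ contains no successful cube of level $j$ is at most $2^{dj}(2/3)^{2^{\lfloor\sqrt j\rfloor}}$, which is summable.

Thus, almost surely, for all large $j$ every $x\in I$ is within $2^{-j+\sqrt j}$ of an isolated $X_n$ with $\rho_n\asymp2^{-j}$. ∎

**Proposition 5.** *Almost surely, the series $F$ converges in $L^p$, and for every $x\in I$,*
$$\lambda\max(\eta,\tau(x))-q\ \le\ h_F^p(x)\ \le\ \lambda\max(\eta,\tau^*(x))-q .$$

Note that $\lambda\eta-q=\alpha\eta$.

*Proof.* Define the seminorms
$$\omega(f;y,r)=r^{-q}\inf_{\deg P\le\lfloor\beta\rfloor}\|f-P\|_{L^p(B(y,r))},$$
and let $\tilde h(x)=\liminf_{r\to0}\log\omega(F;x,r)/\log r$.

We recall why $h_F^p(x)=\tilde h(x)$ whenever $\tilde h(x)<\lfloor\beta\rfloor+1$. The inequality $\tilde h\ge\min(h_F^p,\lfloor\beta\rfloor+1)$ is immediate. Conversely, let $h<\tilde h(x)$ be a non-integer, and let $P_j$ be a best approximation on $B(x,2^{-j})$, expanded at $x$. By equivalence of norms on polynomials, the coefficients of degree $l$ of $P_{j+1}-P_j$ are $O(2^{-j(h-l)})$. So the coefficients of $P_j$ of degree $l<h$ converge at this rate, and those of degree $l>h$ are $O(2^{-j(h-l)})$. The limit of the part of degree $<h$ shows that $h_F^p(x)\ge h$.

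By Lemma 4, it therefore suffices to prove the two bounds for $\tilde h$.

*Step 1: partial sums.* Write $\psi_n$ for the $n$-th term of $F$, and put
$$\kappa=\beta/\eta-\alpha=\lambda(1-\eta)/\eta>0.$$
Scaling and Taylor's formula give, uniformly in $y$ and $r$,
$$\|\psi_n\|_p=\rho_n^{\lambda+o(1)},\qquad \omega(\psi_n;y,r)\le C|a_n|(r/r_n)^\beta=r^\beta\rho_n^{-\kappa+o(1)}. \tag{3}$$

For $j\ge1$, let generation $j$ consist of the $n$ with $2^{-j-1}<\rho_n\le2^{-j}$. Generation $0$ consists of the finitely many remaining $n$. A given dyadic cube of level $j\geq1$ contains at least $j$ centres of generation $j$ with probability at most $2^{dj}/j!$. By Borel–Cantelli, there is a random $C$ such that, for all $j$, $y$ and $r\ge0$, at most $C(j+1)(1+2^jr)^d$ supports of generation $j$ meet $B(y,r)$. In particular, each point lies in at most $C(j+1)$ of them.

Fix $0<\varepsilon<\beta$. It follows that the sum of the $|\psi_n|$ over generation $j$ has norm at most
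$$C2^{-j(\lambda-\varepsilon)}(1+2^jr)^q$$
in $L^p(B(y,r))$. Since $\lambda-q=\beta>\varepsilon$, the series $F$ and all its subseries converge in $L^p$.

Let $G$ be any subseries and let $0<r\le\rho\le1/2$. Summing over generations the last estimate, or the second estimate in (3), gives respectively
$$\omega(G;y,r)\le Cr^{-q}\rho^{\lambda-\varepsilon}\quad\text{if all terms of $G$ have }\rho_n\le\rho, \tag{4}$$
$$\omega(G;y,r)\le Cr^{\beta}\rho^{-\kappa-\varepsilon}\quad\text{if all terms of $G$ have }\rho_n\ge\rho. \tag{5}$$
Here $C$ does not depend on $G,y,r,\rho$.

*Step 2: the lower bound.* Split $F$ at $\rho=r^\eta$. Both (4) and (5) give $Cr^{\alpha\eta-\eta\varepsilon}$. Hence $\tilde h\ge\alpha\eta$ everywhere.

Now suppose $\eta<t<\tau(x)$, so that $t<1$. All but finitely many $n$ satisfy $|x-X_n|>\rho_n^{1/t}\ge2r_n$. The support of such a pulse meets $B(x,r)$ only if $\rho_n\le(2r)^t$. By (3) and (4),
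$$\omega(F;x,r)=O\big(r^\beta+r^{t(\lambda-\varepsilon)-q}\big).$$
Hence $\tilde h(x)\ge\lambda t-q$.

*Step 3: the upper bound.* Let $n$ be large and isolated. Suppose that $m\ne n$ and that the support of $\psi_m$ meets $B(X_n,2r_n)$. Then either $\rho_m<\rho_n^u$, or $r_m\ge\rho_n^v-2r_n\ge\rho_n^v/2$. In the second case $\rho_m\ge\rho_n^{v\eta}/2$. So (4) and (5) give
$$\omega(F-\psi_n;X_n,2r_n)\le C\rho_n^{\alpha+(u-1)\lambda-u\varepsilon}+C\rho_n^{\alpha+(1-v\eta)\kappa-v\eta\varepsilon}.$$
For small $\varepsilon$, both exponents exceed $\alpha$. On the other hand, $\omega(\psi_n;X_n,2r_n)=|a_n|\,\omega(\psi;0,2)$, and $\omega(\psi;0,2)>0$ because $\psi$ is not a polynomial on $B(0,2)$. Therefore $\omega(F;X_n,2r_n)\ge\rho_n^{\alpha+o(1)}$ along isolated $n$.

Let $t>\max(\eta,\tau^*(x))$. For infinitely many isolated $n$, the ball $B(X_n,2r_n)$ lies in $B(x,r)$ with $r=3\rho_n^{1/t}$. For these $n$,
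$$\omega(F;x,r)\ge(2r_n/r)^q\rho_n^{\alpha+o(1)}=r^{\lambda t-q+o(1)}.$$
Hence $\tilde h(x)\le\lambda t-q$. ∎

## 3. A Frostman lemma for the profile

Let $\Sigma=(\{0,1\}^d)^{\mathbb N}$, and let $\pi:\Sigma\to I$ be the binary coding. Let $\mathcal D_j$ be the set of cylinders of level $j$, and write $|Q|=2^{-j}$ for $Q\in\mathcal D_j$. We give $\Sigma$ the ultrametric for which $|Q|$ is the diameter of $Q$. We write $Q'\prec Q$ if $Q'$ is a child of $Q$.

For fixed $s\ge0$, let $M_j(S)$ be the infimum of $\sum|Q_i|^s$ over covers of $S$ by cylinders of level at least $j$. Put $M=M_0$. Then
$$M_j(S)=\sum_{Q\in\mathcal D_j}M(S\cap Q),\qquad M(S\cap Q)=\min\Big\{|Q|^s,\sum_{Q'\prec Q}M(S\cap Q')\Big\}. \tag{6}$$

A subset of $\Sigma$ is $(s,\gamma)$-small if it is a countable union of sets $S$, each satisfying $M_j(S)=O(2^{\gamma'j})$ for some $\gamma'<\gamma$. A ball meets a bounded number of dyadic cubes of comparable size. Hence $A$ is $(s,\gamma)$-small if and only if $\pi^{-1}A$ is, and $\pi$ preserves Hausdorff and packing dimensions.

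A *cut* for a measure $\mu$ is a finite family of disjoint cylinders covering its support.

**Proposition 6.** *Let $s\ge0$ and $\gamma>0$. Let $S\subset\Sigma$ be analytic and not $(s,\gamma)$-small. Then there is a probability measure $\mu$, with compact support contained in $S$, that has the following property. For every $\gamma'<\gamma$ and every $L$, there is a cut $\mathcal C$, all of whose members have level at least $L$, such that*
$$\mu(R)\le|Q|^{\gamma'}|R|^s\qquad\text{for all cylinders }R\subset Q\in\mathcal C. \tag{7}$$

The members of a cut may have different levels. This freedom is what allows us to treat inhomogeneous sets.

In the rest of this section, "small" means $(s,\gamma)$-small. For any $S\subset\Sigma$, define the content modulo small sets by
$$c(S)=\inf\{M(S\setminus Z):Z\text{ small}\}.$$
Small sets are closed under countable unions. So the infimum is attained, and a single $Z$ attains it for any given countable family of sets. Since $M$-null sets are small, $c(S)>0$ whenever $S$ is not small.

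**Lemma 7.** *If $S_n\uparrow S$, then $c(S_n)\uparrow c(S)$.*

*Proof.* By removing one small set that attains all the $c(S_n)$, it suffices to prove the same statement for $M$. This is the classical increasing sets lemma, whose proof we recall.

Let $\sigma(Q)=\lim_nM(S_n\cap Q)$. It satisfies the recursion in (6). Let $\mathcal T$ be the family of maximal cylinders with $\sigma(T)=|T|^s$. Let $\mathcal U_j$ consist of the cylinders of level $j$ contained in no member of $\mathcal T$. Then
$$\sigma(\Sigma)=\sum_{T\in\mathcal T,\ |T|\ge2^{-j}}|T|^s+\sum_{Q\in\mathcal U_j}\sigma(Q).$$
Put $S'=S\setminus\bigcup\mathcal T$. By (6), $M_j(S_n\cap S')\le\sum_{Q\in\mathcal U_j}\sigma(Q)$. So the Hausdorff measure $\lim_jM_j$ of $S_n\cap S'$ is at most $\sigma(\Sigma)-\sum_{\mathcal T}|T|^s$.

Hausdorff measure is a regular outer measure, so it is continuous along arbitrary increasing sequences. The same bound therefore holds for $S'$. Adding the cover $\mathcal T$ gives $M(S)\le\sigma(\Sigma)$. ∎

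The next lemma is the key step.

**Lemma 8.** *Let $R$ be a cylinder, $S\subset R$, $0<m<c(S)$ and $0<\gamma'<\gamma$. Let $L$ exceed the level of $R$. Then there are finitely many disjoint cylinders $Q_i\subset R$ of level at least $L$, and numbers $m_i>0$ with sum $m$, such that*
$$m_i<|Q_i|^{\gamma'}c(S\cap Q_i),\qquad \sum_{i:\,Q_i\subset Q}m_i\le|Q|^s\quad\text{for every cylinder }Q\subset R .$$

*Proof.* All cylinders in this proof lie in $R$. Put $w(Q)=|Q|^{\gamma'}c(S\cap Q)$ if $Q$ has level at least $L$, and $w(Q)=0$ otherwise. Let $V_N(Q)=0$ if the level of $Q$ exceeds $N$. Otherwise let
$$V_N(Q)=\min\Big\{|Q|^s,\ \max\Big(w(Q),\sum_{Q'\prec Q}V_N(Q')\Big)\Big\}.$$

The mass $V_N(Q)$ can be distributed over finitely many disjoint $Q_i\subset Q$ so that $0<m_i\le w(Q_i)$ and the second constraint of the lemma holds inside $Q$. This follows by backward induction on the level: either put all the mass on $Q$, or scale down the union of the distributions for its children.

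As $N\to\infty$, $V_N$ increases to a function $V$ satisfying the same recursion at every level. It suffices to show that $V(R)\ge c(S)$. Indeed, then $V_N(R)>m$ for some $N$, and we multiply the corresponding distribution by $m/V_N(R)<1$.

Let $\mathcal T$ be the family of maximal cylinders with $V(T)=|T|^s$. Let $\mathcal U_j$ consist of the cylinders of level $j$ contained in no member of $\mathcal T$. If $V(Q)<|Q|^s$, then $V(Q)\ge w(Q)$ and $V(Q)\ge\sum_{Q'\prec Q}V(Q')$. Consequently,
$$\sum_{T\in\mathcal T}|T|^s\le V(R),\qquad\sum_{Q\in\mathcal U_j}w(Q)\le V(R)\le1 .$$

Choose a small $Z$ such that $c(S\cap Q)=M((S\cap Q)\setminus Z)$ for all $Q$, and put $S'=S\setminus(Z\cup\bigcup\mathcal T)$. For $j\ge L$, (6) gives
$$M_j(S')\le\sum_{Q\in\mathcal U_j}c(S\cap Q)\le2^{\gamma'j}.$$
Thus $S'$ is small. Since $\mathcal T$ covers $S\setminus(Z\cup S')$, we obtain $c(S)\le\sum_{\mathcal T}|T|^s\le V(R)$. ∎

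*Proof of Proposition 6.* Write $S=\Phi(\mathbb N^{\mathbb N})$ with $\Phi$ continuous. Choose $0<\gamma_0<\gamma_1<\cdots$ tending to $\gamma$. We construct integers $b_k$, sets
$$S_k=\Phi\{z:z_i\le b_i\text{ for }1\le i\le k\},$$
finite families $\mathcal C_k$ of disjoint cylinders of level at least $k$, and masses $m(Q)$ such that
$$0<m(Q)<|Q|^{\gamma_k}c(S_k\cap Q)\qquad(Q\in\mathcal C_k). \tag{8}$$
Start with $S_0=S$, $\mathcal C_0=\{\Sigma\}$ and $m(\Sigma)=c(S)/2$.

Given stage $k$, apply Lemma 8 in each $Q\in\mathcal C_k$ to the set $S_k\cap Q$, the mass $|Q|^{-\gamma_k}m(Q)$ and the exponent $\gamma_{k+1}$. The resulting cylinders $Q_i$ form $\mathcal C_{k+1}$, and we set $m(Q_i)=|Q|^{\gamma_k}m_i$. These masses add up to $m(Q)$ and satisfy
$$m(Q_i)<|Q_i|^{\gamma_{k+1}}c(S_k\cap Q_i).$$
By Lemma 7, these finitely many strict inequalities remain true with $S_{k+1}$ in place of $S_k$ if $b_{k+1}$ is large. This gives (8) at stage $k+1$.

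The masses define a measure $\mu$ on the compact set $K=\bigcap_k\bigcup\mathcal C_k$. Let $x\in K$. By (8), every member of $\mathcal C_k$ meets $S_k$. So there are $z^{(k)}$ with $z^{(k)}_i\le b_i$ for $i\le k$ and $\Phi(z^{(k)})\to x$. A subsequence of $(z^{(k)})$ converges, and hence $x\in S$. Thus $K\subset S$.

Now let $R\subset Q\in\mathcal C_k$. Let $l\ge k$ be the largest index such that $R$ lies in some $Q'\in\mathcal C_l$. Every member of $\mathcal C_{l+1}$ that meets $R$ lies in $R$. So Lemma 8 gives
$$\mu(R)\le|Q'|^{\gamma_l}|R|^s\le|Q|^{\gamma_k}|R|^s .$$
Finally, normalize $\mu$. Given $\gamma'<\gamma$ and $L$, the cut $\mathcal C_k$ satisfies (7) for large $k$, because $|Q|^{\gamma_k-\gamma'}$ absorbs the normalizing constant. ∎

Applying (7) to a single cut also shows that
$$\mu(R)\le C|R|^s\qquad\text{for all cylinders }R. \tag{9}$$

## 4. The upper bound

For a cylinder $R$, let $3R$ be the cube concentric with $\pi R$ and of three times the side. For $0<t<1$, say that $R$ is *$t$-marked* if some $n$ satisfies $X_n\in3R$ and $\rho_n\ge|R|^t$. Then
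$$\mathbb P(R\text{ is }t\text{-marked})\le3^d|R|^{d(1-t)}. \tag{10}$$
Let $U_i^t$ be the union of the $t$-marked cylinders of level $i$. It increases with $t$, and
$$\tau(\pi x)<t\ \Longrightarrow\ x\in U_i^t\text{ for infinitely many }i. \tag{11}$$
Indeed, if $\tau(\pi x)<t$, then $|\pi x-X_n|\le\frac12\rho_n^{1/t}$ for infinitely many $n$. For each such large $n$, take $i$ with $2^{-i}\le\rho_n^{1/t}<2^{1-i}$.

**Proposition 9.** *If $A\subset I$ is $(s,\gamma)$-small and $0\le\gamma\le d$, then almost surely $A\cap\{\tau\le1-\gamma/d\}$ is $\mathcal H^s$-null. For $s=0$, this means that it is empty.*

*Proof.* If $\gamma=0$, then $A$ itself is null. Otherwise, write $\pi^{-1}A$ as a countable union of sets $S$ with $M_j(S)=O(2^{\gamma'j})$ and $0\le\gamma'<\gamma$. For one such set, choose $t$ with $\gamma'<d(1-t)<\gamma$. By (6) and (10),
$$\mathbb E\sum_i\ \sum_{\substack{R\in\mathcal D_i\\ t\text{-marked}}}M(S\cap R)\le3^d\sum_i2^{-id(1-t)}M_i(S)<\infty .$$
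So almost surely $M(S\cap\limsup_iU_i^t)=0$. Since $1-\gamma/d<t$, the claim follows from (11). ∎

## 5. The lower bound

The profile can be constant on an interval. We therefore cannot pass from $\{\tau\le t\}$ to $\{\tau=t\}$ by discarding sets of smaller dimension. Instead we build measures directly on the exact level sets.

**Proposition 10.** *Let $A\subset I$ be analytic and not $(s,\gamma)$-small. Almost surely, for every $t_*\in[0,1]$ with $d(1-t_*)\le\gamma$, the set $A\cap\{\tau=\tau^*=t_*\}$ is nonempty, has Hausdorff dimension at least $s$, and has packing dimension at least $\gamma$.*

Suppose first that $\gamma=0$. Then $t_*=1$ and $\mathcal H^s(A)>0$. By the classical Frostman lemma for analytic sets [BP, Appendix B], $A$ carries a probability measure that gives mass $O(r^s)$ to balls of radius $r$. By (10) and (11), each fixed point almost surely satisfies $\tau\ge1$. Fubini's theorem, Lemma 4 and the mass distribution principle prove this case.

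From now on, $\gamma>0$, and $\mu$ is the deterministic measure on $\pi^{-1}A$ given by Proposition 6.

### 5.1 One step of the construction

Call a triple $(t,t',s')$ *admissible* if $0<t'<t<1$, $d(1-t)<\gamma$ and $s'<s$. We allow $s'<0$. Fix such a triple, choose $\gamma'\in(d(1-t),\gamma)$, and put $\delta=\gamma'-d(1-t)>0$.

For each $J\ge2$, choose a deterministic cut $\mathcal C_J$ satisfying (7), with all levels at least $J^2$. For $Q\in\mathcal C_J$, put
$$\Lambda_Q=\{(b,y):\ y\in\operatorname{int}\pi Q,\ \ |Q|^t\le b^{-1/d}\le2|Q|^t\}.$$
These regions are disjoint, and $\Lambda_Q$ has measure $\ell_Q=(1-2^{-d})|Q|^{d(1-t)}$. Let $N_Q$ be the number of Poisson points in $\Lambda_Q$, and set
$$g_J=\sum_{Q\in\mathcal C_J}\frac{N_Q}{\ell_Q}\mathbf 1_Q,\qquad\nu_J=g_J\,\mu .$$
Let $G_J$ be the union of those $Q\in\mathcal C_J$ for which $\Lambda_Q$ contains an isolated point. Define the error
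$$e_J=\sum_{R\in\mathcal D_J}|\nu_J(R)-\mu(R)|+\sum_{i>J}2^{is'}\sum_{R\in\mathcal D_i}\nu_J(R)^2+\nu_J(\Sigma\setminus G_J)+\nu_J\Big(\bigcup_{i>J}U_i^{t'}\Big).$$

**Lemma 11.** *We have $\mathbb E\,e_J\to0$. Hence, by Fatou's lemma, $\liminf_Je_J=0$ almost surely.*

*Proof.* The $N_Q$ are independent Poisson variables. For any cylinder $R$, the set $R\cap Q$ is either empty or a subcylinder of $Q$ of diameter at most $|R|$. Thus $\mathbb E\nu_J(R)=\mu(R)$ and, by (7),
$$\operatorname{Var}\nu_J(R)=\sum_{Q\in\mathcal C_J}\frac{\mu(R\cap Q)^2}{\ell_Q}\le2\cdot2^{-\delta J^2}|R|^s\mu(R). \tag{12}$$

*First term.* By (12), its mean is at most $\sqrt2\cdot2^{dJ-\delta J^2/2}$.

*Second term.* By (9) and (12), $\mathbb E\nu_J(R)^2\le C|R|^s\mu(R)$. So its mean is at most $C\sum_{i>J}2^{-i(s-s')}$.

*Third term.* The variable $N_Q\mathbf 1_{\{Q\not\subset G_J\}}$ is at most the number of non-isolated points in $\Lambda_Q$. By Mecke's formula and (2), this number has mean at most $C\ell_Q|Q|^{td(v-u)}$. So the third term has mean at most $C2^{-J^2td(v-u)}$.

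*Fourth term.* Fix $x\in Q\in\mathcal C_J$, and let $\Omega_x$ be the event that $x\in\bigcup_{i>J}U_i^{t'}$. By Mecke's formula, $\mathbb E[g_J(x)\mathbf 1_{\Omega_x}]$ is the probability of $\Omega_x$ after an independent uniform point $(b,y)\in\Lambda_Q$ is added to the process.

By (10), the original points cause $\Omega_x$ with probability at most $C2^{-Jd(1-t')}$. The added point can $t'$-mark a cylinder $R\ni x$ only if $|R|^{t'}\le2|Q|^t$ and $|y-\pi x|\le2|R|$. This forces $|y-\pi x|\le C|Q|^{t/t'}$, which has probability at most $C|Q|^{d(t/t'-1)}$. Integrating with respect to $\mu$, the fourth term has mean at most
$$C2^{-Jd(1-t')}+C2^{-J^2d(t/t'-1)}.$$

All four bounds tend to $0$. ∎

### 5.2 Proof of Proposition 10 for $\gamma>0$

Fix an outcome for which $\liminf_Je_J=0$ for every rational admissible triple. The rest of the argument is deterministic, so it applies to all $t_*$ at once.

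Fix $t_*$ and a rational $s'<s$. Choose rational admissible triples $(t_k,t_k',s')$ with $t_k\to t_*$ and $t_k'\to t_*$. This is possible: take $t_k\downarrow t_*$ if $t_*<1$, and $t_k\uparrow1$ otherwise.

We choose levels $J_1<J_2<\cdots$ inductively. Write $g^{(k)},G^{(k)},e^{(k)}$ for the objects of §5.1 associated with the $k$-th triple and the level $J_k$. Put
$$f_0=1,\qquad f_k=f_{k-1}g^{(k)},\qquad\mu_k=f_k\mu .$$
Each $f_k$ is a bounded step function. So once $f_k$ is defined ($k\ge1$), (7) provides a cut $\mathcal P_k$ for $\mu$, with levels at least $k$, such that
$$\mu_k(Q)\le|Q|^{\gamma-1/k}\qquad(Q\in\mathcal P_k). \tag{13}$$
We choose $J_k\ge k/t_k$ so that:

* $(1+\|f_{k-1}\|_\infty)^2\,e^{(k)}\le4^{-k}$;
* for $k\ge2$, the function $f_{k-1}$, the set $G^{(k-1)}$ and the members of $\mathcal P_{k-1}$ are measurable with respect to the partition $\mathcal D_{J_k}$.

*The limit measure.* Since $f_{k-1}$ is constant on each cylinder of level $J_k$,
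$$\sum_{R\in\mathcal D_{J_k}}|\mu_k(R)-\mu_{k-1}(R)|\le4^{-k}.$$
Hence $\mu_k(R)$ converges for every cylinder $R$. The limits define a finite measure $\nu$ with $\nu(\Sigma)\ge2/3$ and $\operatorname{supp}\nu\subset\operatorname{supp}\mu\subset\pi^{-1}A$. Moreover,
$$\sum_{R\in\mathcal D_{J_{k+1}}}|\nu(R)-\mu_k(R)|\le4^{-k}. \tag{14}$$

*Exceptional sets.* Let $W_k$ be the union of:

* the set $\Sigma\setminus G^{(k)}$;
* the sets $U_i^{t_k'}$ with $J_k<i\le J_{k+1}$;
* the cylinders $R$ of level in $(J_k,J_{k+1}]$ with $\mu_k(R)>|R|^{s'}$.

A cylinder of the third kind satisfies $\mu_k(R)\le|R|^{-s'}\mu_k(R)^2$. The choice of $J_k$ therefore gives $\mu_k(W_k)\le4^{-k}$. Since $W_k$ is $\mathcal D_{J_{k+1}}$-measurable, (14) gives $\nu(W_k)\le2\cdot4^{-k}$.

Let $Z_k$ be the union of the cylinders $R$ of level at most $J_{k+1}$ with $\nu(R)>2\mu_k(R)$. Summing over the maximal ones gives $\nu(Z_k)\ge2\mu_k(Z_k)$. By (14),
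$$\nu(Z_k)\le2\big(\nu(Z_k)-\mu_k(Z_k)\big)\le2\cdot4^{-k}.$$

*Conclusion.* By Borel–Cantelli, $\nu$-almost every $x\in\operatorname{supp}\mu$ lies outside $W_k\cup Z_k$ for all large $k$. Such an $x$ has four properties.

1. Since $x\in G^{(k)}$, there is an isolated $n$ with $|\pi x-X_n|\le\rho_n^{1/t_k}$ and $\rho_n\le2^{1-k}$. Thus $\tau^*(\pi x)\le t_*$.
2. If $0<t<t_*$, then $t\le t_k'$ for large $k$, so $x\notin U_i^t$ for all large $i$. By (11), $\tau(\pi x)\ge t_*$.
3. Every sufficiently small cylinder $R\ni x$ satisfies $\nu(R)\le2|R|^{s'}$.
4. For large $k$, (13) shows that the cylinder $Q\in\mathcal P_k$ containing $x$ satisfies $\nu(Q)\le2|Q|^{\gamma-1/k}$.

By 1 and 2, the nonzero measure $\nu$ is carried by $\pi^{-1}(A\cap\{\tau=\tau^*=t_*\})$. By 3 and 4, its lower local dimension is at least $s'$ and its upper local dimension is at least $\gamma$, almost everywhere. The mass distribution principles give Hausdorff dimension at least $s'$ and packing dimension at least $\gamma$. Let $s'\uparrow s$. ∎

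## 6. Proofs of Theorems 1 and 2

For each rational $s\ge0$, the values $\gamma\in[0,d]$ for which $A$ is $(s,\gamma)$-small form a final segment of $[0,d]$. Apply Proposition 9 or Proposition 10, as appropriate, at every rational $\gamma\in[0,d]$ and at the endpoint of this segment. The conclusion of Proposition 9 passes to larger $\gamma$, and that of Proposition 10 passes to smaller $\gamma$. So, on one event of probability one, the propositions hold for all rational $s\ge0$ and all $\gamma\in[0,d]$.

Work on this event. Let $t\in[0,1]$ and $\gamma=d(1-t)$, and let $Y$ be any set with
$$A\cap\{\tau=\tau^*=t\}\ \subset\ Y\ \subset\ A\cap\{\tau\le t\}. \tag{15}$$

If $\Delta_A(\gamma)=-\infty$, then $A$ is $(0,\gamma)$-small, and $Y=\emptyset$ by Proposition 9.

Otherwise, apply Proposition 9 with rational $s>\Delta_A(\gamma)$. Apply Proposition 10 with $s=0$ and with rational $0\le s<\Delta_A(\gamma)$. Together they give $\dim_{\rm H}Y=\Delta_A(\gamma)$. Proposition 10 also gives $\dim_{\rm P}Y\ge\tilde\gamma$ for every $\tilde\gamma\ge\gamma$ such that $A$ is not $(0,\tilde\gamma)$-small. The supremum of these $\tilde\gamma$ is $\dim_{\rm P}A$, so $\dim_{\rm P}Y=\dim_{\rm P}A$.

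This proves the first assertion of Theorem 2. Since $B_n\sim n$, we have $\{\tau<t\}\subset\mathcal E_t\subset\{\tau\le t\}$. The second assertion follows because $\Delta_A$ is continuous on $[0,\dim_{\rm P}A)$ and equals $-\infty$ beyond $\dim_{\rm P}A$.

For Theorem 1, Lemma 4 and Proposition 5 show that all exponents on $I$ lie in $[\alpha\eta,\beta]$. Write $H=\lambda t-q$ with $t\in[\eta,1]$. By Proposition 5, the set $Y=E_A(H)$ satisfies (15). Finally, $d(1-t)=d(\beta-H)/\lambda$. ∎

## 7. Proof of Theorem 3

*Homogeneous sets.* Let $K(0)=0$ and $K(m)-K(m-1)\in\{0,\dots,d\}$. Let $S_K\subset\Sigma$ consist of the sequences whose $m$-th digit lies, for each $m$, in a prescribed set of $2^{K(m)-K(m-1)}$ digits. Let $\mu_K$ be its uniform measure.

A cylinder of level $m$ meeting $S_K$ has measure $2^{-K(m)}$. Hence, for $E\subset S_K$,
$$\mu_K^*(E)\inf_{m\ge j}2^{K(m)-sm}\ \le\ M_j(E)\ \le\ \inf_{m\ge j}2^{K(m)-sm}.$$
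In any countable decomposition of $S_K$, some piece has positive outer measure. Therefore
$$\pi S_K\text{ is }(s,\gamma)\text{-small}\iff\limsup_{j\to\infty}\frac1j\inf_{m\ge j}\big(K(m)-sm\big)<\gamma. \tag{16}$$

*Building blocks.* Given $0<a\le b<d$, let $\theta(m)=a+(b-a)\sin^2(\log\log m)$. The derivative of $m\theta(m)$ is $\theta(m)+O(1/\log m)$, which lies in $(0,d)$ for large $m$. So we can choose $K(m)=m\theta(m)+O(1)$. Put $A_{a,b}=\pi S_K$.

If $s>a$, the infimum in (16) is $-\infty$. If $s<a$, then $m\theta(m)-sm$ is eventually increasing, and the upper limit in (16) equals $b-s$. Thus
$$\Delta_{A_{a,b}}(\gamma)=\min(a,b-\gamma)\quad(0\le\gamma\le b),\qquad \Delta_{A_{a,b}}(\gamma)=-\infty\quad(\gamma>b).$$

Next choose $K$ with $\liminf K(m)/m=0$ and $\limsup K(m)/m=\bar\gamma$, and put $A_0=\pi S_K$. By (16), the profile of $A_0$ is $0$ on $[0,\bar\gamma]$ and $-\infty$ beyond.

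*The general profile.* Consider all rational pairs $(a,b)$ with $0\le b-a\le\bar\gamma$ and $0<a<f(b-a)$. Since $f(\gamma)\le\bar\gamma-\gamma$, each such pair has $b<\bar\gamma\le d$.

Because $f$ is nonincreasing and 1-Lipschitz, $\min(a,b-\gamma)\le f(\gamma)$ on $[0,b]$. Wherever $f(\gamma)>0$, the supremum of these functions equals $f(\gamma)$: let $b-a\to\gamma$ and $a\to f(\gamma)$.

Let $A$ consist of the origin together with homothetic copies of $A_0$ and of all these sets $A_{a,b}$, shrinking to the origin. Then $A$ is compact. By countable stability, $\Delta_A=f$ on $[0,\bar\gamma]$ and $\Delta_A=-\infty$ beyond. In particular, $\dim_{\rm P}A=\bar\gamma$. ∎

## References

[BD] Y. Bugeaud, A. Durand, *Metric Diophantine approximation on the middle-third Cantor set*, J. Eur. Math. Soc. 18 (2016).

[BP] C. Bishop, Y. Peres, *Fractals in Probability and Analysis*, Cambridge University Press, 2017.

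[HSSZ] M. Hauke, A. Shubin, E. Stefanescu, A. Zafeiropoulos, *Circle coverings driven by arithmetic sequences: a percolation approach to Diophantine approximation and fractal intersections*, arXiv:2604.02005.

[J] S. Jaffard, *On lacunary wavelet series*, Ann. Appl. Probab. 10 (2000).

[JJ+] E. Järvenpää, M. Järvenpää, H. Koivusalo, B. Li, V. Suomala, Y. Xiao, *Hitting probabilities of random covering sets in tori and metric spaces*, arXiv:1510.06630.

[KPX] D. Khoshnevisan, Y. Peres, Y. Xiao, *Limsup random fractals*, Electron. J. Probab. 5 (2000).

[LP] G. Last, M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.

[LSX] B. Li, N.-R. Shieh, Y. Xiao, *Hitting probabilities of the random covering sets*, Contemp. Math. 601 (2013).

[S] G. Saës, *Characterization of $p$-exponents by continuous wavelet transforms, applications to the multifractal analysis of sum of random pulses*, arXiv:2305.19239.

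[SS] G. Saës, S. Seuret, *Multifractal analysis of sums of random pulses*, Math. Proc. Cambridge Philos. Soc. 175 (2023), 569–593; arXiv:2011.10314.

[Z] L. Zhang, *Hausdorff dimension of limsup random fractals*, Electron. J. Probab. 18 (2013), no. 39.
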